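\documentclass[11pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\md}{\mathrm{d}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\LIM}{LIM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Construction of the Local Dirichlet Form\\ on the Sierpi\'nski Carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Grigor'yan and Yang that the Sierpi\'nski carpet carries a self-similar strongly local regular Dirichlet form comparable to the supremum of the rescaled graph energies. The resistance estimate comes from absorbing one term in an inequality between two scales, and the form is a Banach limit of the graph energies.
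\end{abstract}

\section{Introduction}

The Sierpi\'nski carpet (SC) is the compact set $K$ that survives when the open middle ninth is deleted from the unit square and the deletion is repeated indefinitely in every remaining square. Adjacent cells of $K$ meet along whole segments. For this reason a Dirichlet form on $K$ cannot be found by the finite dimensional renormalization used on the Sierpi\'nski gasket, and one needs estimates that are uniform along a sequence of approximations.

Barlow and Bass \cite{BB89} constructed Brownian motion on SC, and Kusuoka and Zhou \cite{KZ92} constructed a self-similar form from graph approximations. Both works use probabilistic arguments. Grigor'yan and Yang \cite{GY19} gave an analytic construction, together with a description of the form by the energies of the vertex graphs $V_n$. They start from resistance estimates in the style of \cite{BB90}, deduce a uniform Harnack inequality, and use it to produce a function of finite energy. They then take a $\Gamma$-limit of non-local forms and average it to obtain self-similarity. Analytic constructions for other carpets and for $p$-energies were given later by Cao and Qiu \cite{CQ21}, Kigami \cite{Kig23}, Shimizu \cite{Shi24}, Murugan and Shimizu \cite{MS23}, and Murugan \cite{Mur26}. The last paper covers all generalized carpets and all $p\in(1,\infty)$.

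The shortest construction that we know, and the one closest to ours, is due to Cao, Qiu and Wang \cite{CQW26}. It applies to a class of spaces containing SC and has three parts.
\begin{enumerate}[(a)]
\item Restriction and extension inequalities between the graphs of two levels.
\item A bound for the resistance between points in terms of the resistance between opposite sides.
\item A passage to the limit.
\end{enumerate}
The main difficulty is (b). In \cite{CQW26} it is overcome by a H\"older estimate on the graphs, proved by chaining through all scales, followed by a doubling argument along a row of cells. Part (c) goes through a compatible sequence of resistance forms.

The purpose of this paper is to prove the theorem of \cite{GY19} with much less work. We keep the division into (a), (b), (c), and our part (a) is the analogue of \cite[Proposition 3.2, Corollary 3.3]{CQW26}, with a change of variables in place of a normalized partition of unity. The main simplifications are in (b) and (c).

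The idea for (b) is the following. Let $R_m$ be the resistance between opposite sides of $V_m$, and let $r_m$ be the \emph{largest} resistance between two of its points. To join two points of $V_{k+m}$, we pass from the first point to an average over a side of its cell of level $k$, then from side to side, and finally to the second point. Only the first and the last step involve $r_m$, so
\begin{equation}\label{eqn_key}
\sqrt{r_{k+m}}\le2\sqrt{r_m}+4\cdot8^k\sqrt{R_m}.
\end{equation}
The coefficient $2$ does not depend on $k$, whereas (a) gives $\sqrt{r_{k+m}}\ge3\sqrt{r_m}$ for one fixed $k$ and all $m$. Subtracting, we get $r_m\le CR_m$. Since $r_m$ controls all pairs of points, H\"older continuity then follows without chaining.

For (c), we apply a Banach limit to the rescaled graph energies. The Markov property, strong locality and self-similarity are then inherited directly from the graphs. The whole construction uses two outside facts, Fekete's subadditive lemma and the existence of Banach limits. It needs no Harnack inequality, $\Gamma$-convergence, traces of forms or fixed point theorem.

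Several of the tools have earlier sources. Gluing copies of the optimal potential, and folding the optimal current in a diagonal, are ideas of Barlow and Bass \cite{BB90}. Averages weighted by the optimal current are used by Anttila, Eriksson-Bique and Shimizu \cite{AES25} and by Murugan \cite{Mur26}, who compares them with volume averages through a contracting multiscale recursion. Inequality (\ref{eqn_key}) can be seen as a two-scale relative of that recursion; it is enough here because the resistances of SC grow. The Banach limit does in one step the work of the Ces\`aro averaging in \cite{KZ92} and of a pointwise subsequential limit of the kind used by Kajino and Shimizu \cite{KS24}. The theorems below are known, and our contribution is their proof.

\section{Statement of the Main Results}

Let $Q=[0,1]^2$. Denote by $p_0,\ldots,p_7$ the corners and the midpoints of the sides of $Q$, listed counterclockwise from $p_0=(0,0)$, and put $f_i(z)=(z+2p_i)/3$. Then $K=\bigcup_{i=0}^7f_i(K)$. Let $V_0=\{p_0,\ldots,p_7\}$ and $W_n=\{0,\ldots,7\}^n$. For $w=w_1\ldots w_n\in W_n$, write
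$$f_w=f_{w_1}\circ\cdots\circ f_{w_n},\qquad Q_w=f_w(Q),\qquad K_w=f_w(K),\qquad V_w=f_w(V_0),$$
where the empty word gives the identity map. The sets $V_n=\bigcup_{w\in W_n}V_w$ increase with $n$, and their union $V_*$ is dense in $K$. Let $\nu$ be the normalized Hausdorff measure on $K$, of dimension $\alpha=\log8/\log3$. The cells $K_w$, $w\in W_n$, have measure $8^{-n}$ and overlap in null sets.

For real functions $u,v$ defined at least on $V_n$, put
$$D_n(u,v)=\sum_{w\in W_n}\ \sum_{\substack{\{p,q\}\subseteq V_w\\|p-q|=2^{-1}\cdot3^{-n}}}(u(p)-u(q))(v(p)-v(q)),\qquad D_n(u)=D_n(u,u).$$
We call the pairs $\{p,q\}$ in this sum the edges of $V_n$. Define
\begin{align*}
R_n&=\bigl(\min\{D_n(u):u=0\text{ on }V_n\cap\{x=0\},\ u=1\text{ on }V_n\cap\{x=1\}\}\bigr)^{-1},\\
r_n&=\max\{(u(p)-u(q))^2:p,q\in V_n,\ D_n(u)\le1\}.
\end{align*}

The first result identifies the scaling factor.

\begin{theorem}\label{thm_resist}
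There is $\rho\in[7/6,3/2]$ such that $R_n\asymp r_n\asymp\rho^n$ for all $n\ge0$.
\end{theorem}

Our $R_n$ is the resistance $R_n^V$ of \cite{GY19}, so $\rho$ is the same number as there. Put
$$\beta^*=\frac{\log(8\rho)}{\log3},\qquad\text{so that}\qquad\rho=3^{\beta^*-\alpha}.$$
The main theorem is \cite[Theorem 2.5]{GY19}.

\begin{theorem}\label{thm_main}
There is a strongly local regular Dirichlet form $(\calE_\loc,\calF_\loc)$ on $L^2(K;\nu)$ with
\begin{align*}
&\calF_\loc=\Bigl\{u\in C(K):\sup_{n\ge1}3^{(\beta^*-\alpha)n}D_n(u)<\infty\Bigr\},\\
&\calE_\loc(u,u)\asymp\sup_{n\ge1}3^{(\beta^*-\alpha)n}D_n(u)\qquad(u\in\calF_\loc).
\end{align*}
It is self-similar: a function $u\in C(K)$ belongs to $\calF_\loc$ if and only if every $u\circ f_i$ does, and in that case
$$\calE_\loc(u,u)=\rho\sum_{i=0}^7\calE_\loc(u\circ f_i,u\circ f_i).$$
\end{theorem}

For completeness, we also derive the results of \cite{GY19} on non-local forms. They play no part in the proof of Theorem \ref{thm_main}. For $\beta>0$ and $u\in L^2(K;\nu)$, let
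\begin{align*}
\calE_\beta(u,u)&=\int_K\int_K\frac{(u(x)-u(y))^2}{|x-y|^{\alpha+\beta}}\,\nu(\md x)\nu(\md y),\\
[u]_\beta&=\sup_{n\ge1}3^{(\alpha+\beta)n}\iint_{|x-y|<3^{-n}}(u(x)-u(y))^2\,\nu(\md x)\nu(\md y).
\end{align*}
Let $\calF_\beta$ and $B^{2,\infty}_{\alpha,\beta}(K)$, respectively, be the subspaces of $L^2(K;\nu)$ on which these quantities are finite. Let $\beta_*$ be the supremum of all $\beta$ for which $(\calE_\beta,\calF_\beta)$ is a regular Dirichlet form.

\begin{theorem}\label{thm_nonlocal}
\begin{enumerate}[(1)]
\item $(\calE_\beta,\calF_\beta)$ is a regular Dirichlet form for $\alpha<\beta<\beta^*$, and $\calF_\beta$ contains only constants for $\beta\ge\beta^*$. In particular,
$$\beta_*=\beta^*\in\left[\frac{\log(28/3)}{\log3},\frac{\log12}{\log3}\right].$$
\item $\calF_\loc=B^{2,\infty}_{\alpha,\beta^*}(K)$, and $\calE_\loc(u,u)\asymp[u]_{\beta^*}$ on this space.
\item For $u\in\calF_\loc$,
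$$\liminf_{\beta\uparrow\beta^*}(\beta^*-\beta)\calE_\beta(u,u)\asymp\calE_\loc(u,u)\asymp\limsup_{\beta\uparrow\beta^*}(\beta^*-\beta)\calE_\beta(u,u).$$
\end{enumerate}
\end{theorem}

Sections \ref{sec_resist}, \ref{sec_main} and \ref{sec_nonlocal} contain the proofs of Theorems \ref{thm_resist}, \ref{thm_main} and \ref{thm_nonlocal}, in that order.

\medskip
NOTATION. We write $C$ for a positive constant, independent of the functions and the levels involved, whose value may vary. The relation $A\asymp B$ stands for $C^{-1}B\le A\le CB$, and $\osc_Au=\sup_Au-\inf_Au$.

\section{Resistance Estimates}\label{sec_resist}

In this section we prove Theorem \ref{thm_resist}. The energies are invariant under the symmetries of $Q$, in particular under $\tau(x,y)=(y,x)$, and they satisfy
\begin{equation}\label{eqn_sum}
D_{n+m}(u,v)=\sum_{w\in W_n}D_m(u\circ f_w,v\circ f_w).
\end{equation}
The squares $Q_w$, $w\in W_n$, belong to the grid of mesh $3^{-n}$, and they include every square of this grid in $Q$ that touches $\partial Q$. By induction on $n$, any two of them are joined by a chain of such squares in which consecutive ones share a side. Hence $V_n$ is connected and $0<R_n\le r_n<\infty$. By homogeneity,
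\begin{equation}\label{eqn_osc}
(\osc_{V_n}u)^2\le r_nD_n(u).
\end{equation}

Three lemmas are needed. The first is the classical shorting and cutting bound, see \cite{BB90} and \cite[Section 4]{GY19}.

\begin{lemma}\label{lem_crude}
$(7/6)^n\le R_n\le(3/2)^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $N_j$ be the number of squares $Q_w$, $w\in W_n$, in the $j$th column of the grid. Then $\sum_jN_j^{-1}=(\frac13+\frac12+\frac13)^n=(7/6)^n$. Let $u$ depend only on $x$, vanish at $x=0$, and increase linearly by $\delta_j=(6/7)^nN_j^{-1}$ across column $j$. Then $u=1$ at $x=1$ and $D_n(u)=\sum_jN_j\delta_j^2=(6/7)^n$. This is the lower bound.

In $2^n$ rows of the grid no square is missing. Along the top and the bottom of each such row runs a path of $2\cdot3^n$ edges from $x=0$ to $x=1$. By the Cauchy--Schwarz inequality, each of these paths contributes at least $(2\cdot3^n)^{-1}$ to the energy of a function admissible for $R_n$. Hence $R_n^{-1}\ge(2/3)^n$.
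\end{proof}

Let $h=h_m$ be the minimizer in the definition of $R_m$, so that $D_m(h)=R_m^{-1}$. It is unique because $V_m$ is connected. Truncation and reflection therefore show that
\begin{equation}\label{eqn_sym}
0\le h\le1,\qquad h(x,y)=h(x,1-y)=1-h(1-x,y).
\end{equation}
The points of $V_m$ on the sides of $Q$ are $(0,t),(1,t),(t,0),(t,1)$, where $t$ runs through $T_m=[0,1]\cap(2\cdot3^m)^{-1}\mathbb{Z}$.

\begin{lemma}\label{lem_two}
Let $n,m\ge0$.
\begin{enumerate}[(1)]
\item Every $u$ on $V_{n+m}$ satisfies $D_n(u)\le8r_mD_{n+m}(u)$.
\item Every $u$ on $V_n$ has an extension $v$ to $V_{n+m}$ such that
$$D_{n+m}(v)\le64R_m^{-1}D_n(u)$$
and $\min_{V_w}u\le v\le\max_{V_w}u$ on $f_w(V_m)$ for all $w\in W_n$.
\end{enumerate}
Consequently,
\begin{equation}\label{eqn_mult}
R_{n+m}\le8R_nr_m,\qquad r_nR_m\le64r_{n+m}.
\end{equation}
\end{lemma}

\begin{proof}
(1) As $V_0$ has eight edges, (\ref{eqn_osc}) gives $D_0(u\circ f_w)\le8r_mD_m(u\circ f_w)$. Sum over $w\in W_n$.

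(2) Give the centre of each $Q_w$, $w\in W_n$, the mean value of $u$ on $V_w$. Interpolate affinely on the eight triangles spanned by the centre and an edge of $V_w$. This defines a continuous function $\bar u$ on $\bigcup_wQ_w$. The corresponding triangles of $Q$ have legs of length $1/2$ parallel to the axes, and two points of $V_0$ are at most four edges apart. So the Lipschitz constant $L_w$ of $\bar u\circ f_w$ on $Q$ satisfies
$$L_w^2\le8(\osc_{V_w}u)^2\le32D_0(u\circ f_w).$$

Consider the map $H=(h,h\circ\tau):V_m\to Q$, and put $g(t)=h(t,0)$. By (\ref{eqn_sym}), $g$ fixes $0,\frac12,1$, and
$$H(t,j)=(g(t),j),\qquad H(j,t)=(j,g(t))\qquad(j=0,1,\ t\in T_m).$$
Thus $H$ fixes $V_0$ and acts on all four sides by the same map $g$. It follows that the maps $f_w\circ H\circ f_w^{-1}$ on the sets $f_w(V_m)$ agree on common sides and corners. Together they define a map $\Phi:V_{n+m}\to\bigcup_wQ_w$ that fixes $V_n$. Let $v=\bar u\circ\Phi$. Then $v$ extends $u$ and obeys the stated bounds on each $f_w(V_m)$. Moreover $v\circ f_w=\bar u\circ f_w\circ H$, so
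$$D_m(v\circ f_w)\le L_w^2\bigl(D_m(h)+D_m(h\circ\tau)\bigr)\le64R_m^{-1}D_0(u\circ f_w).$$
Sum over $w\in W_n$.

For (\ref{eqn_mult}), apply (1) to $h_{n+m}$, whose restriction to $V_n$ is admissible for $R_n$. Then apply (2) to a maximizer in the definition of $r_n$, and use (\ref{eqn_osc}) for its extension.
\end{proof}

\begin{lemma}\label{lem_side}
For each $m\ge0$ there is a probability vector $\mu$ on $T_m$ such that, for every $u$ on $V_m$, the four side averages
$$\sum_t\mu(t)u(0,t),\qquad\sum_t\mu(t)u(1,t),\qquad\sum_t\mu(t)u(t,0),\qquad\sum_t\mu(t)u(t,1)$$
differ from one another by at most $4\sqrt{R_mD_m(u)}$.
\end{lemma}

\begin{proof}
Put $c(p)=R_mD_m(h,\mathbf{1}_{\{p\}})$ for $p\in V_m$. By minimality of $h$, $c$ vanishes off the two vertical sides. By (\ref{eqn_sym}), $c(1,t)\ge0$ and $c(0,t)=-c(1,t)$. With $\mu(t)=c(1,t)$ we obtain
$$\sum_t\mu(t)\bigl(u(1,t)-u(0,t)\bigr)=R_mD_m(h,u).$$
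The choice $u=h$ shows that $\sum_t\mu(t)=1$. By the Cauchy--Schwarz inequality, the left and right averages of any $u$ differ by at most $\sqrt{R_mD_m(u)}$. Applied to $u\circ\tau$, this gives the same bound for the bottom and top averages of $u$.

Now let $\pi(x,y)=(\min\{x,y\},\max\{x,y\})$. The left and right averages of $u\circ\pi$ are the left and top averages of $u$. Every edge joins two neighbours in the lattice $(2\cdot3^m)^{-1}\mathbb{Z}^2$. Hence it lies in $\{x\le y\}$, where $\pi$ is the identity, or in $\{x\ge y\}$, where $\pi=\tau$. Therefore
$$D_m(u\circ\pi)\le D_m(u)+D_m(u\circ\tau)=2D_m(u),$$
and the left and top averages of $u$ differ by at most $\sqrt{2R_mD_m(u)}$. The three bounds link all four sides, and $1+1+\sqrt2<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_resist}]
Let $u$ be a function on $V_{k+m}$ with $D_{k+m}(u)\le1$. By (\ref{eqn_sum}), $D_m(u\circ f_w)\le1$ for every $w\in W_k$. Label the four sides of $Q_w$ by the side averages of $u\circ f_w$. Two squares with a common side give it the same label, since they are translates of each other.

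Any two of the squares are joined by a chain of at most $8^k$ squares in which consecutive ones share a side. By Lemma \ref{lem_side}, any two labels differ by at most $4\cdot8^k\sqrt{R_m}$. By (\ref{eqn_osc}), each value of $u$ on $f_w(V_m)$ is within $\sqrt{r_m}$ of the labels of $Q_w$, because these labels are averages of such values. Hence
$$\sqrt{r_{k+m}}\le2\sqrt{r_m}+4\cdot8^k\sqrt{R_m}\qquad(k,m\ge0).$$

By Lemma \ref{lem_crude}, we can fix $k$ with $R_k\ge9\cdot64$. Then (\ref{eqn_mult}) gives $\sqrt{r_{k+m}}\ge3\sqrt{r_m}$ for all $m$. Combining the two inequalities, we get
$$R_m\le r_m\le16\cdot64^kR_m\qquad(m\ge0).$$
Now (\ref{eqn_mult}) becomes $C^{-1}R_nR_m\le R_{n+m}\le CR_nR_m$. Thus $\log(CR_n)$ is subadditive and $\log(R_n/C)$ is superadditive. By Fekete's lemma, $\rho=\lim_nR_n^{1/n}$ exists and $R_n/C\le\rho^n\le CR_n$. Lemma \ref{lem_crude} gives $\rho\in[7/6,3/2]$.
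\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

For a function $u$ defined at least on $V_*$, put
$$a_n(u)=\rho^nD_n(u),\qquad S(u)=\sup_{n\ge1}a_n(u),$$
and let $\calF_\loc=\{u\in C(K):S(u)<\infty\}$. This is a linear space. Lemma \ref{lem_two}\,(1) and Theorem \ref{thm_resist} give the weak monotonicity
\begin{equation}\label{eqn_mono}
a_n(u)\le Ca_{n+m}(u)\quad(n,m\ge0),\qquad\text{hence}\qquad S(u)\le C\liminf_{n\to\infty}a_n(u).
\end{equation}

We first show that finite energy implies continuity, and that there are enough functions of finite energy.

\begin{lemma}\label{lem_holder}
If $u:V_*\to\R$ and $S(u)<\infty$, then $u$ extends to a member of $\calF_\loc$, and
$$(u(p)-u(q))^2\le CS(u)|p-q|^{\beta^*-\alpha}\qquad(p,q\in K).$$
\end{lemma}

\begin{proof}
For $w\in W_n$ and $m\ge1$, (\ref{eqn_osc}) and (\ref{eqn_sum}) give
$$(\osc_{f_w(V_m)}u)^2\le r_mD_{n+m}(u)\le C\rho^{-n}S(u).$$
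Letting $m\to\infty$, we get the same bound on $f_w(V_*)$. The case $n=0$ settles all $p,q\in V_*$ with $|p-q|\ge1$. If $3^{-n-1}\le|p-q|<3^{-n}$, choose $w,w'\in W_n$ with $p\in f_w(V_*)$ and $q\in f_{w'}(V_*)$. The squares $Q_w,Q_{w'}$ intersect, so they have a common corner, and it lies in both of these sets. Hence $(u(p)-u(q))^2\le C\rho^{-n}S(u)$, which is the required estimate on $V_*$. Since $\beta^*>\alpha$, the function $u$ is uniformly continuous and extends to $K$.
\end{proof}

\begin{lemma}\label{lem_ext}
Every $u$ on $V_n$ has an extension $v\in\calF_\loc$ such that $S(v)\le Ca_n(u)$ and $\min_{V_w}u\le v\le\max_{V_w}u$ on $K_w$ for all $w\in W_n$.
\end{lemma}

\begin{proof}
Let $v_m$ be the extension of $u$ to $V_{n+m}$ given by Lemma \ref{lem_two}\,(2). By (\ref{eqn_mono}) and Theorem \ref{thm_resist},
$$a_k(v_m)\le Ca_{n+m}(v_m)\le C\rho^{n+m}R_m^{-1}D_n(u)\le Ca_n(u)\qquad(k\le n+m).$$
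The $v_m$ are uniformly bounded and $V_*$ is countable, so a subsequence converges pointwise on $V_*$ to some $v$. Each $a_k$ involves finitely many points, hence $S(v)\le Ca_n(u)$. Extend $v$ to $K$ by Lemma \ref{lem_holder}. The bounds on $f_w(V_*)$ pass to its closure $K_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix a Banach limit, that is, a linear functional $\LIM$ on bounded real sequences such that
$$\liminf_nx_n\le\LIM_nx_n\le\limsup_nx_n,\qquad\LIM_nx_{n+1}=\LIM_nx_n.$$
It exists by the Hahn--Banach theorem. For $u,v\in\calF_\loc$, the sequence $\rho^nD_n(u,v)$ is bounded by the Cauchy--Schwarz inequality, and we define
$$\calE_\loc(u,v)=\LIM_n\rho^nD_n(u,v).$$
This form is symmetric and bilinear, and (\ref{eqn_mono}) gives
\begin{equation}\label{eqn_comp}
C^{-1}S(u)\le\calE_\loc(u,u)\le S(u).
\end{equation}
As $\nu$ has full support, we may regard $\calF_\loc$ as a subspace of $L^2(K;\nu)$.

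\emph{Closedness.} By Lemma \ref{lem_holder}, $\|u\|_\infty\le\|u\|_{L^2}+C\sqrt{S(u)}$. By (\ref{eqn_comp}), a sequence $u_j$ that is Cauchy for $\calE_\loc+\|\cdot\|_{L^2}^2$ therefore converges uniformly to some $u\in C(K)$. Since $S$ is lower semicontinuous under pointwise convergence,
$$S(u-u_j)\le\liminf_{l\to\infty}S(u_l-u_j)\to0\qquad(j\to\infty).$$
Hence $u\in\calF_\loc$ and $\calE_\loc(u-u_j,u-u_j)\to0$.

\emph{Regularity.} Given $u\in C(K)$, apply Lemma \ref{lem_ext} to $u|_{V_n}$. The resulting $v\in\calF_\loc$ satisfies $\|u-v\|_\infty\le\max_{w\in W_n}\osc_{K_w}u$, which tends to $0$ as $n\to\infty$. So $\calF_\loc$ is a dense subspace of $C(K)$, and hence also of $L^2(K;\nu)$.

\emph{Markov property.} We have $D_n((u\vee0)\wedge1)\le D_n(u)$ for every $n$, and $\LIM$ preserves inequalities.

\emph{Strong locality.} Suppose that $v$ is constant on a neighbourhood of the support of $u$. For large $n$, every edge of $V_n$ with an endpoint in this support has both endpoints in the neighbourhood. Then $D_n(u,v)=0$, so $\calE_\loc(u,v)=0$.

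\emph{Self-similarity.} By (\ref{eqn_sum}), $a_{n+1}(u)=\rho\sum_{i=0}^7a_n(u\circ f_i)$. Thus $S(u)<\infty$ if and only if $S(u\circ f_i)<\infty$ for all $i$. Applying $\LIM$ and using its shift invariance, we obtain the stated identity.
\end{proof}

\begin{remark}
As in \cite{GY19}, the form can be realized as a limit of non-local forms. Put
$$E_\beta(u,u)=\sum_{n\ge1}3^{(\beta-\alpha)n}D_n(u).$$
Take $\beta_j\uparrow\beta^*$, $\lambda_j=3^{\beta_j-\beta^*}$ and a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$. Then $\lim_{\mathcal{U}}(1-\lambda_j)\sum_{n\ge1}\lambda_j^nx_n$ defines a Banach limit, and with this choice
$$\calE_\loc(u,u)=\log3\cdot\lim_{\mathcal{U}}(\beta^*-\beta_j)E_{\beta_j}(u,u)\qquad(u\in\calF_\loc).$$
For any choice of $\LIM$, the form is invariant under the symmetries of $Q$ and vanishes only on constants. For the uniqueness of such forms up to a constant factor, see \cite{BBKT10,Yan26}.
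\end{remark}

\begin{remark}
The effective resistance $R(p,q)$ of $\calE_\loc$ is comparable to $|p-q|^{\beta^*-\alpha}$. The upper bound is Lemma \ref{lem_holder}. For the lower bound, take the least $n$ with $2\sqrt2\cdot3^{-n}<|p-q|$, choose $w\in W_n$ with $p\in K_w$, and apply Lemma \ref{lem_ext} to the indicator of $V_w$. The extension equals $1$ at $p$, vanishes at all points at distance at least $|p-q|$ from $p$, and has energy at most $C\rho^n$. These are the estimates from which the sub-Gaussian heat kernel bounds are obtained in \cite[Section 12]{GY19} by general theory. We do not repeat that step.
\end{remark}

\section{Proof of Theorem \ref{thm_nonlocal}}\label{sec_nonlocal}

We need to compare sums with integrals. The following proposition is \cite[Lemma 2.1, Proposition 11.1]{GY19} together with an embedding from \cite{GHL03}. The telescoping method goes back to Jonsson \cite{Jon96}.

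\begin{proposition}\label{prop_equiv}
Let $\beta>\alpha$. Every function in $\calF_\beta$ or in $B^{2,\infty}_{\alpha,\beta}(K)$ has a continuous version. For $u\in C(K)$,
$$\calE_\beta(u,u)\asymp E_\beta(u,u),\qquad[u]_\beta\asymp\sup_{n\ge1}3^{(\beta-\alpha)n}D_n(u),$$
with constants that are uniform for $\beta$ in compact subsets of $(\alpha,\infty)$.
\end{proposition}

\begin{proof}
Put $\theta=3^{\beta-\alpha}>1$ and
$$J_n(u)=64^n\iint_{|x-y|<3^{-n}}(u(x)-u(y))^2\,\nu(\md x)\nu(\md y).$$
Then $[u]_\beta=\sup_{n\ge1}\theta^nJ_n(u)$. Comparing the kernel of $\calE_\beta$ with a geometric sum gives
\begin{equation}\label{eqn_kernel}
\calE_\beta(u,u)\asymp\int_K\int_K(u(x)-u(y))^2\,\nu(\md x)\nu(\md y)+\sum_{n\ge1}\theta^nJ_n(u).
\end{equation}

First, we prove continuity. Let $u_w$ be the mean of $u$ over $K_w$. The union of two intersecting cells of level $n+1$ has diameter less than $3^{-n}$. So Jensen's inequality gives, for $n\ge1$,
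\begin{equation}\label{eqn_means}
\sum_{w\in W_{n+1}}\max_i(u_{wi}-u_w)^2\le CJ_n(u),\qquad(u_w-u_{w'})^2\le CJ_n(u),
\end{equation}
where in the second bound $w,w'\in W_{n+1}$ and $K_w\cap K_{w'}\ne\emptyset$. The step functions $\sum_{w\in W_n}u_w\mathbf{1}_{K_w}$ converge to $u$ in $L^2$. By (\ref{eqn_means}), for all $x,y$ outside one null set,
$$|u(x)-u(y)|\le C\sum_{k\ge n}\sqrt{J_k(u)}\qquad\text{whenever }|x-y|<3^{-n-1}.$$
The series converges if $u$ lies in either of the two spaces, so $u$ has a continuous version. From now on, let $u\in C(K)$.

Second, we bound sums by integrals. The means $u_w,u_{wi},u_{wii},\ldots$ converge to $u(f_w(p_i))$, and $D_0(u\circ f_w)\le4\sum_{i=0}^7(u(f_w(p_i))-u_w)^2$. Telescoping, Minkowski's inequality in $\ell^2(W_{n+1})$ and (\ref{eqn_means}) give
\begin{equation}\label{eqn_DJ}
\sqrt{D_{n+1}(u)}\le C\sum_{k\ge0}\sqrt{J_{n+k}(u)}\qquad(n\ge1).
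\end{equation}

Third, we bound integrals by sums. Each point of $V_{k+1}$ is at most four edges of $V_{k+1}$ away from $V_k$. Hence
\begin{equation}\label{eqn_oscK}
\osc_Ku\le4\sum_{k\ge0}\sqrt{D_k(u)}.
\end{equation}
Points at distance less than $3^{-n}$ lie in intersecting cells of level $n$, and each cell meets at most nine cells of its level. Thus $J_n(u)\le C\sum_{w\in W_n}(\osc_{K_w}u)^2$. Applying (\ref{eqn_oscK}) to each $u\circ f_w$ and using Minkowski's inequality, we obtain
\begin{equation}\label{eqn_JD}
\sqrt{J_n(u)}\le C\sum_{k\ge0}\sqrt{D_{n+k}(u)}.
\end{equation}

Multiply (\ref{eqn_DJ}) and (\ref{eqn_JD}) by $\theta^{n/2}$ and take the $\ell^2$ norm or the $\ell^\infty$ norm in $n\ge1$. The $k$th term on the right gains a factor $\theta^{-k/2}$, which is summable. The remaining terms are harmless: $D_0(u)+D_1(u)\le CD_2(u)$ by Lemma \ref{lem_two}\,(1), and the double integral in (\ref{eqn_kernel}) is then at most $CE_\beta(u,u)$ by (\ref{eqn_oscK}). Both equivalences follow, with constants depending only on bounds for $\theta$ and $(\theta-1)^{-1}$.
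\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonlocal}]
Put $\lambda=3^{\beta-\beta^*}$, so that $E_\beta(u,u)=\sum_{n\ge1}\lambda^na_n(u)$.

(1) The form $(\calE_\beta,\calF_\beta)$ is Markovian, and it is closed by Fatou's lemma. If $\alpha<\beta<\beta^*$, then $\lambda<1$ and Proposition \ref{prop_equiv} gives $\calF_\loc\subseteq\calF_\beta\subseteq C(K)$. Since $\calF_\loc$ is dense in $C(K)$, the form is regular. If $\beta\ge\beta^*$ and $u\in\calF_\beta$, then $u$ is continuous and $a_n(u)\to0$. By (\ref{eqn_mono}), $S(u)=0$, so $u$ is constant. The bounds for $\beta^*$ come from $\rho\in[7/6,3/2]$.

(2) This is Proposition \ref{prop_equiv} with $\beta=\beta^*$, combined with (\ref{eqn_comp}).

(3) As $\lambda\uparrow1$, the lower and upper limits of $(1-\lambda)\sum_{n\ge1}\lambda^na_n(u)$ lie between $\liminf_na_n(u)$ and $S(u)$. Both of these are comparable to $\calE_\loc(u,u)$, by (\ref{eqn_mono}) and (\ref{eqn_comp}). Since $(1-\lambda)/(\beta^*-\beta)\to\log3$, the claim follows from the uniformity of the constants in Proposition \ref{prop_equiv}.
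\end{proof}

\end{document}
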